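\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{krule}{Reduction Rule}
\newtheorem*{brule}{Branching Rule}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\nksat}{$(\nu(F)+k)$-\textsc{SAT}}
\newcommand{\mkhs}{$(m-k)$-\textsc{Hitting Set}}

\begin{document}

\title{A short proof that satisfying beyond the matching number is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a CNF formula with $n$ variables and $m$ clauses, and let $\nu(F)$ be the matching number of its variable-clause incidence graph. Crowston, Gutin, Jones, Raman, Saurabh and Yeo proved that one can decide whether $\nu(F)+k$ clauses of $F$ are simultaneously satisfiable in time $(2e)^{2k+O(\log^2k)}(n+m)^{O(1)}$, or in expected time $8^{k+O(\sqrt k)}(n+m)^{O(1)}$. We give a short proof of their theorem, with a deterministic algorithm of runtime $4^k(n+m)^{O(1)}$.

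We add a selector variable to every clause and then eliminate the original variables by clause deletion, resolution and branching. What remains is an instance of \textsc{Hitting Set} on the selectors, which a small dynamic program solves. The only results we assume are Hall's theorem, in its deficiency form, and the polynomial-time computability of maximum bipartite matchings.
\end{abstract}

\section{Introduction}

This note concerns \textsc{MaxSat} parameterized above a matching bound. A CNF formula $F$ is a multiset of clauses, none of which contains two complementary literals. We write $V(F)$ for its set of variables and $\sat(F)$ for the largest number of its clauses that one assignment satisfies. The bipartite graph $B_F$ joins each clause to the variables occurring in it, and $\nu(F)$ is the matching number of $B_F$. Each variable in a matching can be set to satisfy its partner, so $\sat(F)\ge\nu(F)$. In the spirit of Mahajan and Raman~\cite{MR}, one takes the excess over this bound as the parameter.

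\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
\nksat

\emph{Instance}: A CNF formula $F$ with $n$ variables and $m$ clauses, and an integer $\alpha$.

\emph{Parameter}: $k=\alpha-\nu(F)$.

\emph{Question}: Can at least $\alpha$ clauses of $F$ be satisfied simultaneously?
\end{minipage}~}
\end{center}

The main theorem of Crowston \emph{et al.}~\cite{CGJRSY} solves this problem deterministically in time $O^*((2e)^{2k+O(\log^2k)})$ and by a randomized algorithm in expected time $O^*(8^{k+O(\sqrt k)})$, where $O^*$ hides factors polynomial in the input size. We obtain both bounds from one deterministic algorithm of runtime $O^*(4^k)$. Like theirs, it ends with the following problem, first shown to be fixed-parameter tractable by Gutin \emph{et al.}~\cite{GJY}.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
\mkhs

\emph{Instance}: A hypergraph with $m$ nonempty edges (repetitions allowed) and an integer $k\ge1$.

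\emph{Parameter}: $k$.

\emph{Question}: Is there a set of at most $m-k$ vertices that meets every edge?
\end{minipage}~}
\end{center}

Our contribution is the proof and not the runtime. The base $4$ was already known (for the hitting set step, in the dual form $(n-k)$-\textsc{Set Cover}, see Basavaraju \emph{et al.}~\cite{BFRS}). Alferov \emph{et al.}~\cite{ABB} lowered it to $2.83$ using the Gallai--Edmonds decomposition, and we do not reprove that improvement.

The main simplification is in the passage from \nksat{} to \mkhs{}, which a faster hitting set algorithm does nothing to shorten. In~\cite{CGJRSY} this passage takes four reduction rules, two branching rules and a further transformation of the formula. The hardest of these rules makes the formula $2$-expanding; it calls a satisfiability algorithm of Szeider~\cite{Sz} and is justified by an analysis of alternating paths. We use two reduction rules and one branching rule. Two observations make this possible.

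First, \emph{selectors let us resolve on any literal that occurs once}. Plain resolution does not preserve the number of falsified clauses: it turns $\{x,\bar x,\bar x\}$, in which only one clause need fail, into two empty clauses. But from $\{x\vee y_1,\ \bar x\vee y_2,\ \bar x\vee y_3\}$ it produces $\{y_1\vee y_2,\ y_1\vee y_3\}$, which records that giving up the first clause is enough. In this way resolution builds the hitting set instance for us, and the number of clauses we may give up never changes.

Second, \emph{the formula need not be made $2$-expanding}. That property ensures that every variable is good for branching. We need only one good variable, and a short uncrossing argument shows that one exists (Lemma~\ref{lem:branch}).

Several ingredients come from earlier work. The scheme of deleting matchable clauses, applying Davis--Putnam resolution~\cite{DP} and branching to lower the maximum deficiency is that of Szeider's algorithm for \textsc{Sat}~\cite{Sz}. Our first rule is a form of the matching autarky reduction~\cite{FKS,Ku}. Selectors are standard in \textsc{MaxSat} solving, and Belov \emph{et al.}~\cite{BMM} showed that they make resolution sound for \textsc{MaxSat}. Our choice of branching variable is akin to the use of variable sets of minimum surplus by Kullmann and Zhao~\cite{KZ}. The hitting set algorithm follows the greedy approach of~\cite{GJY,BFRS}, and we claim no novelty for it. We prove everything we use from these sources.

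\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:prelim} restates the problem in terms of selectors. The reduction rules are in Section~\ref{sec:preproc}, the branching rule is in Section~\ref{sec:branch}, and the hitting set algorithm is in Section~\ref{sec:hs}. Section~\ref{sec:complete} puts them together, and Section~\ref{sec:concl} contains two remarks.

\section{Additional Terminology, Notation and Preliminaries}\label{sec:prelim}

\noindent\textbf{Selectors.}
Let $F_0=\{c_1,\dots,c_m\}$ be the input formula. We call its variables \emph{ordinary}, and we introduce new variables $y_1,\dots,y_m$, called \emph{selectors}. From now on a \emph{formula} is a CNF formula in these $n+m$ variables in which selectors occur only positively and every clause contains at least one selector. Its \emph{cost}, $\cost(F)$, is the least number of true selectors in an assignment satisfying all of $F$. Put
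\[
\widehat F_0=\{c_1\vee y_1,\dots,c_m\vee y_m\}\qquad\text{and}\qquad b=m-\alpha .
\]
To satisfy $\widehat F_0$ we must make $y_i$ true precisely for those $c_i$ that are falsified. Hence $\cost(\widehat F_0)=m-\sat(F_0)$, and our task is to decide whether $\cost(\widehat F_0)\le b$.

\medskip
\noindent\textbf{Deficiency.}
\emph{Selectors are ignored in $V(F)$, $B_F$ and $\nu(F)$}, which refer to ordinary variables only. Copies of a clause are treated as distinct elements, so subformulas have well-defined unions and intersections. The \emph{deficiency} and the \emph{maximum deficiency} of $F$ are
\[
\delta(F)=|F|-|V(F)|\qquad\text{and}\qquad\delta^*(F)=\max_{G\subseteq F}\delta(G),
\]
where $G$ may be empty. For $G,H\subseteq F$ we have $V(G\cup H)=V(G)\cup V(H)$ and $V(G\cap H)\subseteq V(G)\cap V(H)$, and so
\begin{equation}\label{eq:super}
\delta(G\cup H)+\delta(G\cap H)\ge\delta(G)+\delta(H).
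\end{equation}

The deficiency form of Hall's theorem~\cite{LP} says that a maximum matching in a bipartite graph with parts $A$ and $B$ leaves exactly $\max_{X\subseteq A}(|X|-|N(X)|)$ vertices of $A$ unmatched. Thus $\delta^*(F)=|F|-\nu(F)$, and $\delta^*(F)$ is computable in polynomial time. In particular,
\begin{equation}\label{eq:param}
\delta^*(\widehat F_0)-b=\alpha-\nu(F_0)=k .
\end{equation}
Given a maximum matching in $B_F$, we can satisfy each matched clause by its partner and each unmatched clause by a selector. Therefore
\begin{equation}\label{eq:bound}
\cost(F)\le\delta^*(F).
\end{equation}

\section{Preprocessing Rules}\label{sec:preproc}

A rule replacing $F$ by $F'$ is \emph{valid} if $\cost(F')=\cost(F)$ and $\delta^*(F')\le\delta^*(F)$. Each of our two rules takes polynomial time and lowers the number of clauses.

\begin{krule}\label{rule:del}
If $\delta^*(F-c)=\delta^*(F)$ for some clause $c$, delete $c$.
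\end{krule}

\begin{lemma}\label{lem:del}
Rule~\ref{rule:del} is valid.
\end{lemma}

\begin{proof}
Only $\cost(F)\le\cost(F-c)$ needs proof. Choose $G\subseteq F-c$ with $\delta(G)=\delta^*(F)$. For every $H\subseteq F\setminus G$,
\[
|H|-|V(H)\setminus V(G)|=\delta(G\cup H)-\delta(G)\le0 .
\]
By Hall's theorem, the clauses of $F\setminus G$ can be matched to distinct ordinary variables outside $V(G)$. Given an assignment satisfying $F-c$, reset each of these variables to satisfy its partner. This affects neither $G$ nor the selectors, and now all of $F$ is satisfied.
\end{proof}

\begin{krule}\label{rule:res}
Let $x\in V(F)$, and suppose that a literal $\ell\in\{x,\bar x\}$ occurs in at most one clause. For each pair of clauses $\ell\vee A$ and $\bar\ell\vee B$, add the resolvent $A\vee B$ unless it contains complementary literals. Then delete all clauses containing $x$ or $\bar x$.
\end{krule}

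A resolvent inherits the selectors of both its parents, so the result $F'$ is again a formula.

\begin{lemma}\label{lem:res}
Rule~\ref{rule:res} is valid.
\end{lemma}

\begin{proof}
Every assignment satisfying $F$ satisfies $F'$. Conversely, let $\tau$ satisfy $F'$. If there is no clause $\ell\vee A$, or if $\tau$ satisfies $A$, make $\ell$ false. Otherwise, for each clause $\bar\ell\vee B$, the assignment $\tau$ satisfies $A\vee B$ and hence $B$, and we make $\ell$ true. In both cases we satisfy $F$ without changing a selector. Thus $\cost(F')=\cost(F)$.

Now let $G'\subseteq F'$. If $G'$ contains no resolvent, then it is a subformula of $F$. Otherwise, replace each resolvent $A\vee B$ in $G'$ by its parent $\bar\ell\vee B$, and add the clause $\ell\vee A$. This gives a subformula of $F$ with exactly one more clause and exactly one more variable, namely $x$. In both cases $\delta(G')\le\delta^*(F)$.
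\end{proof}

We call a formula \emph{reduced} if neither rule applies to it.

\section{Branching Rule and Reduction to \mkhs}\label{sec:branch}

For a literal $\ell$ of an ordinary variable, let $F|\ell$ be obtained from $F$ by deleting the clauses containing $\ell$ and removing $\bar\ell$ from the others. All remaining clauses keep their selectors. For each $x\in V(F)$ we have
\begin{equation}\label{eq:split}
\cost(F)=\min\{\cost(F|x),\ \cost(F|\bar x)\}.
\end{equation}

\begin{brule}
Choose $x\in V(F)$ such that $\delta^*(F|x)<\delta^*(F)$ and $\delta^*(F|\bar x)<\delta^*(F)$, and branch into $F|x$ and $F|\bar x$.
\end{brule}

Such a variable, if there is one, is found in polynomial time by trying all variables. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:branch}
The Branching Rule applies to every reduced formula $F$ with $V(F)\ne\emptyset$.
\end{lemma}

\begin{proof}
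Let $d=\delta^*(F)$. As Rule~\ref{rule:del} does not apply,
\begin{equation}\label{eq:crit}
\delta(G)\le d-1\quad\text{for every }G\subsetneq F,
\end{equation}
and so $\delta(F)=d$. Call $H\subseteq F$ \emph{tight} if $\delta(H)=d-1$ and $|H|\le|F|-2$. A tight $H$ misses some variable of $F$, because $|V(H)|=|H|-d+1<|F|-d=|V(F)|$. If there is a tight subformula, let $H$ be an inclusion-maximal one and choose $x\in V(F)\setminus V(H)$. Otherwise choose any $x\in V(F)$.

Suppose that for some $\ell\in\{x,\bar x\}$ there is $G'\subseteq F|\ell$ with $\delta(G')\ge d$. Let $G\subseteq F$ consist of the clauses from which those of $G'$ arose. As Rule~\ref{rule:res} does not apply, at least two clauses of $F$ contain $\ell$. Neither is in $G$, so $|G|\le|F|-2$ and, by~\eqref{eq:crit}, $\delta(G)\le d-1$. On the other hand, $|G|=|G'|$ and $V(G)\subseteq V(G')\cup\{x\}$. This forces $x\in V(G)$ and $\delta(G)=d-1$.

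Thus $G$ is tight. In particular $H$ was defined, and $G\not\subseteq H$ since $x\notin V(H)$. No clause of $G\cup H$ contains $\ell$, so $|G\cup H|\le|F|-2$. By~\eqref{eq:super} and~\eqref{eq:crit},
\[
d-1\ \ge\ \delta(G\cup H)\ \ge\ 2(d-1)-\delta(G\cap H)\ \ge\ d-1 .
\]
So $G\cup H$ is tight, contrary to the maximality of $H$.
\end{proof}

It remains to deal with formulas having $V(F)=\emptyset$. Every clause of such a formula is a nonempty set of selectors. Hence $F$ is a hypergraph with $|F|=\delta^*(F)$ edges, and $\cost(F)$ is the minimum size of a hitting set. If $\delta^*(F)>b$, then deciding whether $\cost(F)\le b$ is an instance of \mkhs{} with parameter $\delta^*(F)-b$.

\section{Algorithm for \mkhs}\label{sec:hs}

\begin{lemma}\label{lem:hs}
\mkhs{} can be solved in time $O^*(4^k)$.
\end{lemma}

\begin{proof}
As long as two unpaired edges intersect, pair them. If we obtain $k$ pairs, answer \textsc{Yes}: one vertex for each of these pairs and one for each other edge form a hitting set of size at most $m-k$. Otherwise the family $P$ of paired edges has fewer than $2k$ members, and the unpaired edges $e_1,\dots,e_q$ are pairwise disjoint.

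For $0\le i\le q$ and $A\subseteq P$, let $h(i,A)$ be the minimum size of a set meeting $e_1,\dots,e_i$ and all edges of $A$. Let $A_v$ consist of the edges of $A$ that do not contain the vertex $v$. Then $h(0,\emptyset)=0$ and
\begin{align*}
h(0,A)&=1+\min_{v\in e}h(0,A_v)&&\text{for any }e\in A,\\
h(i,A)&=1+\min_{v\in e_i}h(i-1,A_v)&&\text{for }i\ge1 .
\end{align*}
Indeed, some vertex $v$ of $e$ (respectively, of $e_i$) must be chosen, and the right-hand side refers to exactly the edges that $v$ misses. Here we use that a vertex of $e_i$ lies in none of $e_1,\dots,e_{i-1}$. We compute the at most $(q+1)4^k$ values in order of increasing $i+|A|$, and test whether $h(q,P)\le m-k$.
\end{proof}

\section{Complete Algorithm, Correctness and Analysis}\label{sec:complete}

Answer \textsc{Yes} if $k\le0$, and \textsc{No} if $\alpha>m$. Otherwise run the following procedure on $\widehat F_0$. Given a formula $F$, it decides whether $\cost(F)\le b$; the number $b=m-\alpha$ is the same in all calls.

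\begin{enumerate}
\item Apply Rules~\ref{rule:del} and~\ref{rule:res} until $F$ is reduced.
\item If $\delta^*(F)\le b$, return \textsc{Yes}.
\item If $V(F)=\emptyset$, return the answer given by Lemma~\ref{lem:hs} with parameter $\delta^*(F)-b$.
\item Apply the Branching Rule, and return \textsc{Yes} if and only if one of the two recursive calls does.
\end{enumerate}

Step 1 is correct by Lemmas~\ref{lem:del} and~\ref{lem:res}, Step 2 by~\eqref{eq:bound}, and Step 3 by the last paragraph of Section~\ref{sec:branch}. Step 4 can be carried out by Lemma~\ref{lem:branch} and is correct by~\eqref{eq:split}.

\paragraph{Analysis of the algorithm.}
Every formula that arises has at most $m$ clauses, each with at most $n+m$ literals. So each call spends polynomial time outside Step 3 and its recursive calls.

Consider the measure $\delta^*(F)-b$, which initially equals $k$ by~\eqref{eq:param}. Step 1 does not increase it, and Step 4 lowers it in both branches. Hence it is at most $k-j$ in a call at depth $j$, and by Step 2 the depth never exceeds $k$. There are at most $2^j$ calls at depth $j$, and by Lemma~\ref{lem:hs} each does $O^*(4^{k-j})$ work of its own. Since
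\[
\sum_{j=0}^{k}2^j4^{k-j}\le2\cdot4^k ,
\]
we have proved the following theorem. It contains both bounds of~\cite{CGJRSY}, as $4<8<(2e)^2$ and a deterministic algorithm is a special case of a randomized one.

\begin{theorem}
\nksat{} can be solved deterministically in time $4^k(n+m)^{O(1)}$.
\end{theorem}

\section{Conclusion}\label{sec:concl}

With selectors, \nksat{} yields to a search tree for \textsc{Sat} whose leaves are hitting set instances. The base $4$ comes only from these leaves. Any $O^*(c^k)$ algorithm for \mkhs{} with $c\ge2$ can be used in Step 3, and it gives runtime $O^*(c^k)$ for \nksat{}, because $\sum_{j=0}^k2^jc^{k-j}\le(k+1)c^k$.

When $\alpha=m$ we have $b=0$ and $k=\delta^*(F_0)$, and Step 3 may simply return \textsc{No}. Thus Sections~\ref{sec:preproc} and~\ref{sec:branch} also give a short proof of Szeider's result~\cite{Sz} that satisfiability of a CNF formula $F$ can be decided in time $O^*(2^{\delta^*(F)})$.

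\end{document}
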